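\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\qe}{\hspace*{\fill}q.e.d.\\}
\begin{document}

\begin{center}
{\bf \Large The catenoid and the ends of\\ $\delta$-stable minimal submanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly how much stability forces a complete minimal submanifold $M^n$ of Euclidean space, $n\geq4$, to be connected at infinity. If $M$ is $\frac{n-2}{n}$-stable, then it has one end or it is a catenoid. Nothing is assumed about curvature, volume growth or properness. The same argument removes the completeness and growth hypotheses on the weight from the rigidity theorem of Li-Wang \cite{LW2}. We start from the harmonic functions of Cao-Shen-Zhu \cite{CSZ}, and use a fractional power of such a function to truncate its own gradient.
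\end{abstract}

\section{Introduction}

The subject of this paper is the topology at infinity of minimal submanifolds that satisfy a weakened stability inequality. Let $M^n$ be a complete connected manifold, minimally immersed in $\R^N$ with second fundamental form $A$. We call $M$ {\em $\delta$-stable} if
\begin{equation}\label{delta}
\delta\int_M|A|^2f^2\leq\int_M|\nabla f|^2
\end{equation}
for every smooth $f$ with compact support. For a two-sided hypersurface, $\delta=1$ gives stability in the usual sense. Complete two-sided stable hypersurfaces are hyperplanes when $n\leq6$, by the work of Fischer-Colbrie-Schoen \cite{FS}, do Carmo-Peng \cite{DP}, Chodosh-Li \cite{CL}, Chodosh-Li-Minter-Stryker \cite{CLMS}, Mazet \cite{Ma} and Hong-Li-Wang \cite{HLW2}. This fails for $n\geq7$ \cite{BDG}. A topological restriction survives in all dimensions $n\geq3$: Cao-Shen-Zhu \cite{CSZ} proved that such a hypersurface has one end. Li-Wang \cite{LW1} then showed that finite index allows only finitely many ends.

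These two arguments work for $\delta>(\frac{n-1}{n})^2$, a threshold that also appears in the recent work of Ranieri \cite{R} on finite $\delta$-index. Examples point to a smaller number. The $n$-dimensional catenoid has two ends, and Tam-Zhou \cite{TZ} showed that it is $\frac{n-2}{n}$-stable. This raises the question whether it is the only $\frac{n-2}{n}$-stable example with more than one end. Cheng-Zhou \cite{CZ} proved that it is the only one among hypersurfaces with bounded second fundamental form. Catino-Mari-Mastrolia-Roncoroni \cite{CMMR} removed this assumption for hypersurfaces of $\R^4$. Bernstein theorems for $\delta$-stable hypersurfaces of low dimension can be found in \cite{HLW1}. For general $n$ the question has, as far as we know, remained open, and one end was not known even for $\delta$ slightly larger than $\frac{n-2}{n}$. We answer it for all $n\geq4$ and in every codimension. Here $H^1_c$ denotes real cohomology with compact supports.\\

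\noindent{\bf Theorem 1.} {\em Let $n\geq4$, and let $M^n$ be a complete connected manifold minimally immersed in $\R^N$.

(a) If $M$ is $\frac{n-2}{n}$-stable, then either $M$ is a catenoid in an affine subspace of dimension $n+1$, or $H^1_c(M)=0$. In the second case $M$ has exactly one end.

(b) If (\ref{delta}) holds with $\delta=\frac{n-2}{n}$ for all $f$ supported outside some compact set, then $H^1_c(M)$ has finite dimension. In particular, $M$ has finitely many ends.}\\

For $\delta>\frac{n-2}{n}$ the catenoid drops out of (a); see Remark 2. Thus, for $n\geq4$, $\delta$-stability implies connectedness at infinity if and only if $\delta>\frac{n-2}{n}$. The hypothesis of (b) holds whenever $-\Delta-\frac{n-2}{n}|A|^2$ has finite index.

The proof follows the plan of \cite{CSZ}. The Sobolev inequality of Michael-Simon \cite{MS} turns two ends into a nonconstant harmonic function $h$ of finite energy, and one tests stability with its gradient, as Schoen-Yau \cite{SY} did. To reach the sharp constant one must use the power $w=|\nabla h|^{(n-2)/(n-1)}$, as in \cite{LW2}. However, finite energy does not put $w$ in $L^2$, and so distance cut-offs cannot be applied to it. The growth conditions in \cite{LW2} and \cite{CZ} were imposed to get around this.

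Our observation is that $w$ need not be in $L^2$. Let $s$ be, roughly, the $\frac23$-rd power of the difference between $h$ and its limit on each end. Then $s$ still has finite energy, while $(w-\varepsilon s)_+$ belongs to $L^2$ for every $\varepsilon>0$. The truncation causes an error that is controlled by the energy of $\varepsilon s$, and it disappears as $\varepsilon\to0$. We carry this out for the quotient of $w$ by a positive solution, a device familiar from \cite{BCN}.

The argument is intrinsic, and it also gives the following result. Following Li-Tam \cite{LT}, we distinguish parabolic and nonparabolic ends; the definition is recalled in Section 2.\\

\noindent{\bf Theorem 2.} {\em Let $M^n$ be a complete connected Riemannian manifold, $n\geq4$, and let $V\geq0$ be a smooth function with
\begin{equation}\label{ric}
\Ric\geq-\frac{n-1}{n-2}\,V .
\end{equation}

(a) Suppose that
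\begin{equation}\label{hardy}
\int_MVf^2\leq\int_M|\nabla f|^2
\end{equation}
for every smooth $f$ with compact support. Then either $M$ has at most one nonparabolic end, or $M=\R\times S$ with $S$ compact, the metric is $dt^2+\eta(t)^2g_S$, and $V=(n-2)\eta''/\eta$.

(b) If (\ref{hardy}) holds for all $f$ supported outside some compact set, then $M$ has finitely many nonparabolic ends.}\\

Li-Wang \cite{LW2} proved (a) under two further hypotheses: the conformal metric $Vg$ is complete, and $V$ satisfies a growth condition on the balls of that metric. The spectral splitting theorems of Antonelli-Pozzetta-Xu \cite{APX} and of \cite{CMMR} need no growth condition and also treat parabolic ends. For general $V$, though, they require the constant in (\ref{ric}) to be below $\frac4{n-1}$, which is less than $\frac{n-1}{n-2}$ when $n\geq4$. The closest recent work that we know is that of Cabr\'e-Catino-Mari-Mastrolia-Roncoroni \cite{CCMMR}, who estimate the gradient of the Green kernel under spectral Ricci bounds. We do not use their estimate.

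Our method does not cover $n=3$, for the reason given in Remark 1. For hypersurfaces, the statement on ends in Theorem 1(a) is known in that dimension by \cite{CMMR}.

\section{The Proof}

Throughout this section $M$ is a complete connected noncompact Riemannian manifold of dimension $n\geq4$. We begin with some terminology and two standard facts.

Let $K$ be a compact domain with smooth boundary. An {\em end} with respect to $K$ is an unbounded component $E$ of $M\setminus K$. It is {\em parabolic} if there are Lipschitz functions with compact support in $\overline E$, equal to $1$ on $\partial E$, whose Dirichlet energies on $E$ tend to zero. Otherwise it is {\em nonparabolic}. The number of ends of $M$, or of nonparabolic ends, is the supremum over all $K$ of the corresponding number.

If $E_1,\dots,E_k$ are ends with respect to $K$, we choose smooth functions $\psi_j$ equal to $1$ on $E_j$ and to $0$ on the other components of $M\setminus K$. The forms $d\psi_1,\dots,d\psi_{k-1}$ have compact support and are independent in $H^1_c(M)$. Hence the number of ends is at most $1+\dim H^1_c(M)$.

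The manifold $M$ is {\em nonparabolic} if for each compact $K$ there is a constant $C_K$ with $\int_Kf^2\leq C_K\int_M|\nabla f|^2$ for all $f\in C_c^\infty(M)$. This is the case if $M$ has a nonparabolic end \cite{LT}. It is also the case for a minimal submanifold of $\R^N$, because of the Sobolev inequality \cite{MS}
\begin{equation}\label{sob}
\Big(\int_M|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{n}}\leq c_n\int_M|\nabla f|^2 .
\end{equation}

For nonparabolic $M$, let $\mathcal D$ be the completion of $C_c^\infty(M)$ in the norm $\|\nabla f\|_{L^2}$. It is a Hilbert space, continuously embedded in $W^{1,2}_{\rm loc}(M)$. By weak compactness, if a bounded sequence in $\mathcal D$ converges in $L^2_{\rm loc}$, then its limit lies in $\mathcal D$. It follows that $\Psi(f)\in\mathcal D$ whenever $f\in\mathcal D$ and $\Psi$ is Lipschitz with $\Psi(0)=0$.

The first standard fact is the theorem of \cite{FS} on positive solutions, whose proof by exhaustion applies to any connected noncompact manifold. If (\ref{hardy}) holds for all $f$ supported in a connected open set $U\subset M$, then $\Delta u+Vu=0$ has a smooth positive solution on $U$. Suppose that (\ref{hardy}) holds outside a compact domain. We take such a solution on each component of the complement and patch it with the constant $1$. This gives a smooth function $u$ on $M$ with
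\begin{equation}\label{u}
u>0,\qquad \Delta u+Vu=Pu,\qquad P\in C_c^\infty(M).
\end{equation}
If (\ref{hardy}) holds on all of $M$, we may take $P=0$.

The second fact is algebraic. Let $B$ be a symmetric trace-free bilinear form on an $n$-dimensional inner product space with metric $g$, taking values in a Euclidean space. For every unit vector $e$,
\begin{equation}\label{alg}
|B(e,\cdot)|^2\leq\frac{n-1}{n}|B|^2,
\end{equation}
and equality holds only if $B=(g-n\,e\otimes e)\otimes\xi$ for some vector $\xi$. Indeed, in an orthonormal basis with $e_1=e$, the Cauchy-Schwarz inequality gives
\[
|B|^2\geq\frac n{n-1}|B_{11}|^2+2\sum_{j>1}|B_{1j}|^2,
\]
and $2>\frac n{n-1}$.

Our first lemma is the construction of \cite{CSZ}, in the cohomological form used by Carron \cite{Ca}.\\

\noindent{\bf Lemma 1.} {\em Let $M$ be nonparabolic, and let $\alpha$ be a smooth closed $1$-form with compact support. There is a unique $\phi\in\mathcal D$ such that
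\begin{equation}\label{weak}
\int_M\langle\alpha-d\phi,df\rangle=0\qquad\mbox{for all }f\in\mathcal D .
\end{equation}
The function $\phi$ is smooth. The form $\omega=\alpha-d\phi$ is closed, co-closed and square integrable, and it depends linearly on the class of $\alpha$ in $H^1_c(M)$. Moreover:

(1) if $E_1,\dots,E_k$ are nonparabolic ends with respect to one domain, then the forms $\omega$ obtained from $d\psi_1,\dots,d\psi_{k-1}$ are linearly independent;

(2) if $M$ is a minimal submanifold of $\R^N$, then $\omega=0$ only when $\alpha$ vanishes in $H^1_c(M)$.}\\

{\bf Proof}: Exhaust $M$ by smooth compact domains $D_i$. Let $\phi_i$ minimize $\int|\alpha-d\phi_i|^2$ among functions that vanish outside $D_i$. Then $d\phi_i$ is the orthogonal projection of $\alpha$ onto the $i$-th member of an increasing sequence of subspaces, whose union is dense in $d\mathcal D$. So $\phi_i$ converges in $\mathcal D$ to the unique solution $\phi$ of (\ref{weak}). It is smooth because $\Delta\phi=\dv\,\alpha$. Adding $df$ to $\alpha$, with $f\in C_c^\infty(M)$, adds $f$ to $\phi$ and does not change $\omega$.

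Suppose that $\omega=0$. Let $E$ be an end with respect to a domain that contains the support of $\alpha$. Then $\phi$ equals a constant $c$ on $E$.

We claim that $c=0$ if $E$ is nonparabolic. Choose $f_j\in C_c^\infty(M)$ converging to $\phi$ in $\mathcal D$, and $\zeta\in C_c^\infty(M)$ equal to $1$ near $\partial E$. If $c\neq0$, the functions $\zeta+(1-\zeta)f_j/c$ have compact support and equal $1$ on $\partial E$. Their energy on $E$ is that of $(1-\zeta)(f_j-\phi)/c$, which tends to zero. This proves the claim.

For (1), take $\alpha=d\psi$ with $\psi=\sum_{j<k}c_j\psi_j$. If $\omega=0$, then $\psi-\phi$ is constant. By the claim, this constant equals $0$ on $E_k$ and equals $c_j$ on $E_j$. So every $c_j$ is zero.

For (2), inequality (\ref{sob}) gives $\phi\in L^{2n/(n-2)}(M)$. Every end has infinite volume, since intrinsic balls of radius $r$ have at least the Euclidean volume (\cite{CSZ}, Lemma 1, whose proof works in any codimension). Thus $\omega=0$ forces $\phi$ to vanish on every end. Then $\phi$ has compact support and $\alpha=d\phi$.
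\qe

We write $\mathcal H$ for the vector space of all forms $\omega$ given by Lemma 1. The next lemma supplies the function with which we shall truncate.\\

\noindent{\bf Lemma 2.} {\em For every $\omega\in\mathcal H$ there is a continuous function $s\geq0$ in $\mathcal D$ such that
\begin{equation}\label{s}
\int_{\{\omega\neq0\}}|\omega|^2\,s^{-\frac{2}{n-2}}<\infty .
\end{equation}}

{\bf Proof}: Write $\omega=\alpha-d\phi$ as in Lemma 1, and put $m=\min(|\phi|,1)$. For $\tau>0$ the function
\[
f=\mathrm{sign}(\phi)\big((m+\tau)^{1/3}-\tau^{1/3}\big)
\]
lies in $\mathcal D$ and satisfies $|f|\leq1$. Using it in (\ref{weak}) gives
\begin{equation}\label{flux}
\frac13\int_{\{|\phi|<1\}}(m+\tau)^{-2/3}|\nabla\phi|^2
=\int_M\langle\alpha,df\rangle\leq\int_M|\dv\,\alpha| .
\end{equation}
The right side does not depend on $\tau$.

This has two consequences. First, the functions $(m+\tau)^{2/3}-\tau^{2/3}$ are bounded in $\mathcal D$. They converge uniformly to $m^{2/3}$ as $\tau\to0$, so $m^{2/3}\in\mathcal D$. Second, by monotone convergence and $\nabla\phi\in L^2$,
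\begin{equation}\label{flux2}
\int_{\{\phi\neq0\}}m^{-2/3}|\nabla\phi|^2<\infty .
\end{equation}

Now set $s=m^{2/3}+\zeta$, where $\zeta\in C_c^\infty(M)$ is nonnegative and equals $1$ on the support of $\alpha$. On that support $s\geq1$, so its contribution to (\ref{s}) is finite. Elsewhere $\omega=-d\phi$, which vanishes almost everywhere on $\{\phi=0\}$. Since $n\geq4$ and $m\leq1$, we have
\[
s^{-\frac2{n-2}}\leq m^{-\frac{4}{3(n-2)}}\leq m^{-2/3}
\]
where $\phi\neq0$. Hence (\ref{s}) follows from (\ref{flux2}).
\qe

{\bf Remark 1}. This is the only estimate that needs $n\geq4$. The method shows that $m^\theta$ has finite energy for $\theta>\frac12$, and that $m^\theta$ satisfies (\ref{s}) at infinity for $\theta<\frac{n-2}2$. These two ranges are disjoint when $n=3$.\\

From now on $V\geq0$ is a smooth function satisfying (\ref{ric}). Given $\omega\in\mathcal H$, we put
\[
\beta=\frac{n-2}{n-1},\qquad w=|\omega|^\beta,\qquad \Omega=\{\omega\neq0\},
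\]
and on $\Omega$ we let $e$ be the unit vector field dual to $\omega/|\omega|$. The following computation is the one used in \cite{LW2}.\\

\noindent{\bf Lemma 3.} {\em The function $\Theta=\Delta w+Vw$ is nonnegative on $\Omega$. At a point where $\Theta=0$ we have
\begin{equation}\label{eq}
\Ric(e,e)=-\frac{n-1}{n-2}V\qquad\mbox{and}\qquad\nabla\omega=\mu\,(g-n\,e\otimes e)
\end{equation}
for some real number $\mu$.}\\

{\bf Proof}: The tensor $\nabla\omega$ is symmetric and trace-free, and $\nabla|\omega|=\nabla\omega(e,\cdot)$. Bochner's formula gives
\[
|\omega|\,\Delta|\omega|=|\nabla\omega|^2-|\nabla|\omega||^2+\Ric(e,e)\,|\omega|^2 .
\]
Since $1-\beta=\frac1{n-1}$, we obtain
\[
\Theta=\beta w\left[\frac{|\nabla\omega|^2-\frac n{n-1}|\nabla\omega(e,\cdot)|^2}{|\omega|^2}
+\Big(\Ric(e,e)+\frac{n-1}{n-2}V\Big)\right].
\]
Both terms in the bracket are nonnegative, by (\ref{alg}) and (\ref{ric}). If both vanish, we get (\ref{eq}).
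\qe

We come to the main estimate. It involves no condition on the geometry of $M$ at infinity beyond (\ref{ric}) and (\ref{u}).\\

\noindent{\bf Lemma 4.} {\em Let $u$ satisfy (\ref{u}), let $\omega\in\mathcal H$, and put $v=w/u$. Then
\begin{equation}\label{main}
\int_\Omega\big(u^2|\nabla v|^2+w\,\Theta\big)\leq\int_M|P|\,w^2 .
\end{equation}}

{\bf Proof}: Let $s$ be given by Lemma 2, and put $\sigma=s/u$. We first check that
\begin{equation}\label{Lambda}
\Lambda^2:=\int_Mu^2|\nabla\sigma|^2<\infty .
\end{equation}
For $f\in C_c^\infty(M)$, integration by parts and $V\geq0$ give
\[
\int_Mu^2|\nabla(f/u)|^2=\int_M|\nabla f|^2+\int_M(P-V)f^2\leq\int_M|\nabla f|^2+\int_M|P|f^2 .
\]
Let $f$ converge to $s$ in $\mathcal D$. The right side stays bounded, because $P$ has compact support. Since $f\to s$ in $W^{1,2}_{\rm loc}$, this proves (\ref{Lambda}).

For $\varepsilon>0$ define
\[
y=(v-\varepsilon-\varepsilon\sigma)_+ .
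\]
The support of $y$ lies in the closed set $\{v\geq\varepsilon\}\subset\Omega$, near which $v$ is smooth. So $y$ is continuous and belongs to $W^{1,2}_{\rm loc}(M)$. Where $y>0$ we have $w>\varepsilon s$, and therefore
\[
u^2y^2\leq w^2=|\omega|^2\,w^{-\frac2{n-2}}\leq\varepsilon^{-\frac2{n-2}}\,|\omega|^2\,s^{-\frac2{n-2}} .
\]
By (\ref{s}), we conclude that
\begin{equation}\label{L2}
uy\in L^2(M).
\end{equation}

On $\Omega$, equation (\ref{u}) and the definition of $\Theta$ give
\begin{equation}\label{v}
\dv(u^2\nabla v)=u\Delta w-w\Delta u=u\Theta-Puw .
\end{equation}
Let $r$ be the distance from a fixed point, and let $\chi=\min\{1,(2-r/R)_+\}$. The function $\chi^2y$ has compact support in $\Omega$, so we may multiply (\ref{v}) by it and integrate. On $\{y>0\}$ we have $\nabla v=\nabla y+\varepsilon\nabla\sigma$. Hence
\begin{align*}
\int u^2\chi^2|\nabla y|^2+\int\chi^2uy\,\Theta
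={}&\int P\chi^2\,w\,uy-\varepsilon\int u^2\chi^2\langle\nabla\sigma,\nabla y\rangle\\
&-2\int u^2\chi y\,\langle\nabla\chi,\nabla y+\varepsilon\nabla\sigma\rangle .
\end{align*}
Introduce the nonnegative numbers $I,J,L$ by
\[
I^2=\int u^2\chi^2|\nabla y|^2,\qquad J^2=\int u^2y^2|\nabla\chi|^2,\qquad L^2=\int|P|w^2 .
\]
Since $uy\leq w$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{cacc}
I^2+\int\chi^2uy\,\Theta\leq L^2+\varepsilon\Lambda I+2J\,(I+\varepsilon\Lambda).
\end{equation}

Keep $\varepsilon$ fixed and let $R\to\infty$. Then $J\to0$, by (\ref{L2}) and $|\nabla\chi|\leq1/R$. As $\Theta\geq0$, inequality (\ref{cacc}) shows that $I$ stays bounded. The number $I$ increases with $R$, and its limit $I_\infty$ satisfies $I_\infty^2\leq L^2+\varepsilon\Lambda I_\infty$. Thus $I_\infty\leq L+\varepsilon\Lambda$, and (\ref{cacc}) becomes
\[
\int_\Omega u^2|\nabla y|^2+\int_\Omega uy\,\Theta\leq L^2+\varepsilon\Lambda(L+\varepsilon\Lambda).
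\]
Finally let $\varepsilon\to0$. On $\Omega$ we have $uy\to w$ everywhere and $\nabla y\to\nabla v$ almost everywhere. Fatou's lemma gives (\ref{main}).
\qe

\noindent{\bf Lemma 5.} {\em Let $M$ be nonparabolic and let $V\geq0$ satisfy (\ref{ric}).

(1) If (\ref{hardy}) holds on $M$, then every nonzero $\omega\in\mathcal H$ vanishes nowhere and satisfies (\ref{eq}) at every point.

(2) If (\ref{hardy}) holds outside a compact set, then $\dim\mathcal H<\infty$.}\\

{\bf Proof}: In case (1) we take $P=0$. By Lemma 4, $\Theta=0$ and $\nabla v=0$ on $\Omega$. So $v$ is a positive constant on each component of $\Omega$. Since $v$ is continuous on $M$ and vanishes outside $\Omega$, each component is closed. Hence $\Omega=M$, and Lemma 3 applies everywhere.

In case (2), fix $u$ and $P$ as in (\ref{u}). Choose connected compact smooth domains $K$ and $K'$ such that $K$ contains the support of $P$ and lies in the interior of $K'$. The constants below do not depend on $\omega$. By Lemma 4,
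\[
\int_{K'\cap\Omega}|\nabla v|^2\leq C\int_Kv^2 .
\]
The Poincar\'e inequality $\int_{K'}f^2\leq C\int_{K'}|\nabla f|^2+C\int_Kf^2$ applies to the Lipschitz function $f=(v-\varepsilon)_+$. Letting $\varepsilon\to0$, we find $\int_{K'}v^2\leq C\int_Kv^2$. With $q=2\beta>1$, this says
\[
\|\omega\|_{L^q(K')}\leq C\,\|\omega\|_{L^q(K)} .
\]
Interior estimates for harmonic forms now give
\[
\|\omega\|_{C^1(K)}\leq C\,\|\omega\|_{L^q(K)}\qquad\mbox{for all }\omega\in\mathcal H .
\]
By the Arzel\`a-Ascoli theorem, the restrictions to $K$ of the forms in $\mathcal H$ make up a subspace of $L^q(K)$ whose unit ball is precompact. This subspace therefore has finite dimension. Restriction to $K$ is injective: if $\omega=0$ on $K$, the right side of (\ref{main}) vanishes, and the argument for (1) shows that $\Omega$ is empty.
\qe

We can now prove the two theorems.\\

{\bf Proof of Theorem 1}: The manifold $M$ is noncompact, and it is nonparabolic by (\ref{sob}). Put $V=\frac{n-2}{n}|A|^2$. By the Gauss equation and (\ref{alg}), every unit tangent vector $e$ satisfies
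\begin{equation}\label{gauss}
\Ric(e,e)=-|A(e,\cdot)|^2\geq-\frac{n-1}{n}|A|^2=-\frac{n-1}{n-2}V .
\end{equation}
So (\ref{ric}) holds. By Lemma 1(2), $\mathcal H$ is isomorphic to $H^1_c(M)$. Part (b) is then Lemma 5(2).

For (a), suppose that $H^1_c(M)\neq0$, and take a nonzero $\omega\in\mathcal H$. By Lemma 5(1), equality holds in (\ref{gauss}) everywhere for the smooth unit field $e$ defined by $\omega$. The equality case of (\ref{alg}) gives
\[
A=(g-n\,e\otimes e)\otimes\xi
\]
for a smooth normal field $\xi$. Since $H^1_c(\R^n)=0$, the field $\xi$ is not identically zero.

Let $U$ be a connected open set on which $\xi\neq0$. Write $A=T\otimes\nu$ there, where $\nu=\xi/|\xi|$ and $T=|\xi|(g-n\,e\otimes e)$. The part of the Codazzi equation orthogonal to $\nu$ reads
\[
T(Y,Z)\,\nabla^\perp_X\nu=T(X,Z)\,\nabla^\perp_Y\nu .
\]
As $T$ is nondegenerate, for each $X$ we can choose $Y,Z$ with $T(X,Z)=0$ and $T(Y,Z)\neq0$. Hence $\nabla^\perp\nu=0$. It follows that $TM\oplus\R\nu$ is a constant subspace along $U$, so the image of $U$ lies in an affine subspace of dimension $n+1$.

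In that subspace, $U$ is a minimal hypersurface with a nonzero principal curvature of multiplicity $n-1$. By do Carmo-Dajczer (\cite{DD}, Section 4), such a hypersurface with $n\geq3$ is part of a minimal rotation hypersurface, that is, of a catenoid $\mathcal C$.

The immersion of $M$ is real analytic, and $\mathcal C$ is a closed embedded analytic submanifold. So all of $M$ is mapped into $\mathcal C$. The map $M\to\mathcal C$ is a local isometry and $M$ is complete, so it is a covering. Since $\mathcal C\cong\R\times S^{n-1}$ is simply connected, it is an isometry.
\qe

{\bf Remark 2}. The catenoid does occur in (a). Up to scale its metric is $dt^2+\eta^2g_{S^{n-1}}$, with $\eta'^2=1-\eta^{2-2n}$ and $|A|^2=n(n-1)\eta^{-2n}$. The positive function $\eta^{2-n}$ solves $\Delta u+\frac{n-2}{n}|A|^2u=0$, and this implies (\ref{delta}) with $\delta=\frac{n-2}{n}$.

Now let $M$ be $\delta$-stable with $\delta>\frac{n-2}{n}$, and apply Lemma 5(1) with $V=\delta|A|^2$. If $H^1_c(M)\neq0$, the first equation in (\ref{eq}) is compatible with the inequality in (\ref{gauss}) only when $A\equiv0$. This is impossible, so $H^1_c(M)=0$.\\

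{\bf Proof of Theorem 2}: We may assume that $M$ has a nonparabolic end, so that $M$ is nonparabolic. Part (b) follows from Lemma 1(1) and Lemma 5(2).

For (a), suppose that there are two nonparabolic ends. By Lemma 1(1), the harmonic function $h=\psi_1-\phi$ is not constant, where $\phi$ corresponds to $\alpha=d\psi_1$. By Lemma 5(1), $\nabla h$ vanishes nowhere and
\[
\nabla^2h=\mu\,(g-n\,e\otimes e),\qquad e=\nabla h/|\nabla h| .
\]
Then $\nabla|\nabla h|=-(n-1)\mu\,e$. So $|\nabla h|$ is locally a function of $h$, and hence so is $\mu$. We also find
\begin{equation}\label{e}
\nabla e=\frac{\mu}{|\nabla h|}\,(g-e\otimes e).
\end{equation}

The unit field $e$ has a complete flow $\Phi_t$. By (\ref{e}) its dual form is closed, so the flow preserves this form and its kernel. Let $S$ be a component of a level set of $h$. Then $\Phi_t(S)$ is a connected subset of a level set, and $\mu/|\nabla h|$ is constant on it. Therefore the map $\Phi:\R\times S\to M$ pulls back $g$ to $dt^2+\eta(t)^2g_S$, where $\eta(0)=1$ and $\eta'/\eta=\mu/|\nabla h|$.

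This warped product is complete, because $S$ is closed in $M$. Hence $\Phi$ is a covering. It is injective, since each $\Phi_t$ is injective and $h\circ\Phi$ is a strictly increasing function of $t$ alone. Thus $M=\R\times S$.

If $S$ were noncompact, $\R\times S$ would have one end. So $S$ is compact. Finally, $\Ric(e,e)=-(n-1)\eta''/\eta$ on a warped product, and (\ref{eq}) gives $V=(n-2)\eta''/\eta$.
\qe

\end{document}
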